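\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gtot}{\gamma_{\mathrm{tot}}}
\newcommand{\gind}{\gamma_{\mathrm{ind}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\title{Finding and Verifying Efficient Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits $n$ agents with private valuations must exchange to choose, out of $K$ outcomes, one whose welfare is within $\eps$ of the optimum. The classical lower bounds, from Hurwicz to Nisan and Segal, apply to the easier task of \emph{verifying} a proposed outcome by prices. We show that at high precision these bounds are attained by protocols that \emph{find} the outcome. For fixed $n$ and $K$ and arbitrary sets of valuations, the deterministic and nondeterministic communication complexities differ by only $O(\sqrt{\log(1/\eps)})$ bits.

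For polyhedral sets of valuations we identify the leading constant. For instance, allocating $\ell$ gross substitutes takes $(\ell+o(1))\log(1/\eps)$ bits. Under priors on polytopes with density bounded above and below, we determine the exact exponent at which the expected loss decays with a total or a per-agent bit budget. Finally, for a single item and independent values, $L$ threshold tests per agent give a relative loss of $\Theta(16^{-L})$ in the worst case, uniformly in $n$. This settles the load-minimization problem for semi-online prophet inequalities, where the best known load was $O(\log^* n)$.
\end{abstract}

\section{Introduction}

Suppose a regulator wants to distribute a few licenses among firms whose valuations are private. If somebody hands the regulator an equilibrium, checking it is cheap: the regulator announces one price per license, and each firm confirms that it is content with its bundle. Usually, however, the equilibrium has to be discovered first. How much more must be communicated to find an efficient allocation than to check one?

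The theory of informational efficiency is built on the checking task. Hurwicz~\cite{Hur77} and Mount and Reiter~\cite{MR74} showed that, in classical exchange economies, prices verify efficiency with a message space of minimum dimension. Nisan and Segal~\cite{NS06} showed that every way of verifying efficiency reveals supporting prices. These results bound the cost of finding an allocation from below. They do not say whether the bound can be met, since a search may use many messages that turn out to be irrelevant. To our knowledge, the two costs have been matched only for particular problems; see Segal's survey~\cite{Seg06} for background.

More formally, let $D(\eps)$ be the number of bits that a deterministic protocol needs to find an outcome with welfare loss at most $\eps$, and let $N(\eps)$ be the number needed to verify such an outcome. We work in the regime to which the dimension of a message space refers: the allocation problem is fixed and $\eps\to0$. Both costs are then typically of order $\log(1/\eps)$, as is the cost of revealing all valuations. The whole advantage of prices over full revelation lies in the leading constant. The question is whether this advantage survives when the prices are not given.

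Our main result is that it survives completely, for every quasi-linear problem with finitely many outcomes. No convexity or substitutability is needed. The protocol behind this result also yields the optimal rates for multi-round mechanisms with bounded communication, which Blumrosen, Nisan, and Segal~\cite{BNS07} studied for a single item. Throughout, agents follow the protocol and only communication is charged. We make no claims about incentives or running time.

\subsection{Techniques and Contribution}

Our protocol keeps a set of surviving outcomes. In each round, the agents reveal $t$ further binary digits of their value differences between survivors, and outcomes that fall clearly behind are discarded. Some of this information is wasted, but only in a round in which an outcome is discarded, and there are fewer than $K$ such rounds. In every other round the survivors are nearly tied, and then \emph{every} certificate of efficiency already determines the revealed digits up to a bounded error. Hence there are not many more transcripts than certificates. Compressing the transcripts gives (Theorem~\ref{thm:main})
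\[
N(\eps)\le D(\eps)\le N(\eps)+O\bigl(\sqrt{\log(1/\eps)}\bigr).
\]
The hidden constant is polynomial in $n$ and $K$ and does not depend on the sets of valuations. A dependence on $K$ is unavoidable (Observation~\ref{obs:growing}).

If the sets of valuations are finite unions of polytopes, the leading constant is the largest dimension of the set of value differences compatible with a tie (Theorem~\ref{thm:dim}). For $\ell$ gross substitutes, finding an allocation therefore costs as much, to first order, as writing down $\ell$ prices once.

Under a prior, a tie matters according to both its cost and its probability. Suppose a tie occurs on a set of codimension $c$ and leaves $d$ dimensions of value differences free. Resolving it to accuracy $\delta$ takes $d\log(1/\delta)$ bits and leaves an expected loss of order $\delta^{c+1}$. We prove that the best loss with $B$ bits is $2^{-\gamma B+O(\sqrt B)}$, where $\gamma$ is the minimum of $(c+1)/d$ over all ties. A similar formula holds when each agent has her own budget (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

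Finally, for a single item we remove both the second-order term and the dependence on $n$ (Theorem~\ref{thm:single}). The algorithm uses only threshold tests and handles arbitrary independent continuous values. It splits the digits of the highest value between two agents, so that each pays for only half of them.

\subsection{Further Related Work}

Segal~\cite{Seg07} extended the price characterization of verification to a large class of social choice rules. Hurwicz and Marschak~\cite{HM04} studied finite approximations of price mechanisms. On the deterministic side, Nisan and Segal~\cite{NS02} showed that polynomial communication suffices when Walrasian prices exist, without determining the leading constant. Saari and Simon~\cite{SS78} and Jordan~\cite{Jor87} showed that stable adjustment processes in exchange economies need more information than the equilibrium conditions contain. Their messages are real vectors subject to regularity conditions, whereas we count bits. Dobzinski, Nisan, and Oren~\cite{DNO14} studied the number of rounds in large markets, and Fadel and Segal~\cite{FS09} the additional cost of incentives.

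For a single item and simultaneous messages of $L$ bits, Blumrosen, Nisan, and Segal~\cite{BNS07} proved a loss of $O(4^{-L})$, which is tight for uniform values. They also showed that multiple rounds save at most a factor $n$ in total communication. Our exponents show that this factor is attained asymptotically. Blumrosen and Feldman~\cite{BF06} extended the simultaneous bound to other single-parameter problems, and Kos~\cite{Kos11} studied optimal sequences of binary questions for two buyers.

Hoefer and Schewior~\cite{HS23} showed that $n$ threshold tests on $n$ i.i.d.\ variables recover a $1-o(1)$ fraction of the expected maximum, with $O(\log n)$ tests per variable. Harb~\cite{Har23} formulated the problem of minimizing this load. He obtained $O(\log^* n)$ for non-identical variables, with an analysis that he credits to Har-Peled. Section~\ref{sec:single} uses techniques from both papers, as indicated there.

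Several other ingredients are classical. Successive refinement of precision underlies scaling algorithms~\cite{EK72} and the bisection auction~\cite{GHMV07}. Balancing rates by alternating between speaking orders is time sharing from distributed source coding; compare~\cite{CN04}. Our lower bound for priors is a corruption argument in the sense of Yao~\cite{Yao83}.

\section{Preliminaries}

There are $n\ge2$ agents and an ordered set $A$ of $K\ge2$ outcomes. Agent $i\in[n]$ privately knows a valuation $v_i$ from a nonempty set $V_i\subseteq[0,1]^A$. The \emph{domain} is $V=V_1\times\dots\times V_n$. At a profile $v\in V$, the \emph{welfare} and the \emph{gap} of an outcome $a$ are
\[
W_v(a)=\sum_i v_i(a)\qquad\text{and}\qquad g_v(a)=\max_{s\in A}W_v(s)-W_v(a).
\]
The outcome is \emph{$\eps$-efficient} if $g_v(a)\le\eps$. We write $\log$ for the binary logarithm, and all distances refer to the maximum norm.

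A \emph{protocol} is a binary tree. At each inner node, a specified agent publicly announces a bit that depends on her valuation. Each leaf names an outcome. We let $D(\eps)$ be the minimum depth of a protocol that returns an $\eps$-efficient outcome on all of $V$.

A \emph{certificate} consists of a product set $R=R_1\times\dots\times R_n\subseteq V$ and an outcome that is $\eps$-efficient throughout $R$. Each agent can check her own part of it. We let $N(\eps)$ be the logarithm of the minimum number of certificates that cover $V$. The leaves of a protocol form such a cover, so $N(\eps)\le D(\eps)$.

\subparagraph{Certificates and Prices.}
For a nonempty set $S\subseteq A$ with first element $a_S$, define the \emph{value differences}
\[
\pi_Sv_i=\bigl(v_i(s)-v_i(a_S)\bigr)_{s\in S},\qquad \pi_Sv=(\pi_Sv_1,\dots,\pi_Sv_n).
\]
A certificate nearly determines the value differences between nearly optimal outcomes. This is a quantitative form of the standard argument that verification reveals prices~\cite{Hur77,NS06}.

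\begin{proposition}\label{prop:pin}
Let $v,v'$ lie in the same certificate, and suppose that every $s\in S$ has gap at most $\eta$ at both profiles. Then $\|\pi_Sv-\pi_Sv'\|\le2(\eps+\eta)$.
\end{proposition}
\begin{proof}
Let $a$ be the certified outcome. Fix $i$, and for $s\in S$ put $\Delta(s)=v_i'(s)-v_i'(a)-v_i(s)+v_i(a)$. The profile $(v_i',v_{-i})$ also lies in the certificate, so
\[
\eps\ge W_v(s)-W_v(a)+\Delta(s)\ge-\eta+\Delta(s).
\]
Exchanging $v$ and $v'$ gives $|\Delta(s)|\le\eps+\eta$. The coordinates of $\pi_Sv_i'-\pi_Sv_i$ are $\Delta(s)-\Delta(a_S)$.
\end{proof}

\subparagraph{Fixed vs.\ Growing Numbers of Outcomes.}
If $K$ grows while the precision stays fixed, then known separations apply, and finding can be much harder than verifying.

\begin{observation}\label{obs:growing}
For infinitely many $k$, there is a two-agent domain with $N(1/4)=O(k)$ and $D(1/4)=\Omega(k^2)$.
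\end{observation}
\begin{proof}
There are two-party Boolean functions $f$ of deterministic complexity $\Omega(k^2)$ whose inputs can be covered by $2^{O(k)}$ monochromatic rectangles~\cite{Raz90,KN97}. Create an outcome for each $1$-rectangle of the cover. An agent values it at $1$ if her input lies in her side of the rectangle, and at $0$ otherwise. Add a default outcome worth $3/4$ to each agent. If $f=0$, only the default is $1/4$-efficient. If $f=1$, exactly the rectangles containing the input are. Thus every protocol computes $f$, and every rectangle of the cover gives a certificate.
\end{proof}

\section{Arbitrary Domains}\label{sec:main}

This section is devoted to our main theorem.

\begin{theorem}\label{thm:main}
For every domain and every $\eps\in(0,1]$,
\[
D(\eps)\le N(\eps)+O\Bigl(nK(K+\log n)\sqrt{\log(2n/\eps)}\Bigr),
\]
where the hidden constant is absolute.
\end{theorem}

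We first describe what the agents announce and then how they encode it.

\subparagraph{The Elimination Procedure.}
Fix an integer $t\ge1$, let $\delta_j=2^{-tj}$, and start with $S_0=A$. In round $j\ge1$, each agent $i$ announces the integer vector
\[
q_i^j=\bigl\lfloor \pi_{S_{j-1}}v_i/\delta_j\bigr\rfloor.
\]
The score of $s\in S_{j-1}$ is $Q(s)=\sum_iq_i^j(s)$, and the survivors are
\[
S_j=\{s\in S_{j-1}: Q(s)\ge\max Q-n\}.
\]
When we stop, we output any survivor. Round $j$ is \emph{quiet} if $S_j=S_{j-1}$. At most $K-1$ rounds are not quiet. Over $J$ rounds there are at most $(J+1)^K$ possible sequences $(S_0,\dots,S_J)$, since it suffices to specify how long each outcome survives.

\begin{proposition}\label{prop:elim}
For every $j\ge1$ the following hold.
\begin{enumerate}
\item[(a)] The set $S_j$ contains every outcome of gap at most $\delta_j$, and all its members have gap at most $2n\delta_j$.
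\item[(b)] The earlier rounds confine each coordinate of $q_i^j$ to at most $2^{t+2}$ consecutive integers.
\end{enumerate}
\end{proposition}
\begin{proof}
For $s\in S=S_{j-1}$ we have
\[
W_v(s)-W_v(a_S)-n\delta_j<\delta_jQ(s)\le W_v(s)-W_v(a_S).
\]
If $g_v(s)\le\delta_j$, then $s\in S_{j-1}$ by induction, and $Q(s)>\max Q-n-1$. Scores are integers, so $s$ survives. Conversely, comparing the score of a survivor with that of an optimal outcome bounds its gap by $2n\delta_j$. This proves (a).

For (b), each coordinate of $\pi_Sv_i$ lies in a known interval of length $2\delta_{j-1}$. For $j=1$ this interval is $[-1,1]$. For $j>1$ the coordinate is a difference of two numbers announced to accuracy $\delta_{j-1}$ in the previous round. Scaling and rounding leave at most $2^{t+1}+1$ integers.
\end{proof}

\subparagraph{Encoding the Messages.}
A \emph{transcript} is the sequence of all messages in $J$ rounds for some $v\in V$, with the agents speaking in the order $1,\dots,n$. We compress transcripts with Shannon codes.

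\begin{proposition}\label{prop:code}
If there are $\Lambda$ transcripts, then $J$ rounds can be carried out with at most $\log\Lambda+nJ$ bits.
\end{proposition}
\begin{proof}
For a prefix $h$ of a transcript, let $w(h)$ be the number of transcripts extending it. The possible next messages $x$ satisfy $\sum_xw(hx)=w(h)$. By Kraft's inequality, they have a prefix code with lengths $\lceil\log(w(h)/w(hx))\rceil$. This code depends only on $V$ and $h$, so all agents know it. Along a transcript the logarithms telescope to $\log\Lambda$, and rounding costs at most one bit for each of the $nJ$ messages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=\log(2n/\eps)$, $t=\lceil\sqrt b\rceil$, and $J=\lceil b/t\rceil\le t$. Then $2n\delta_J\le\eps$, so the output after $J$ rounds is $\eps$-efficient. Moreover, $\eps<2n\delta_j$ for all $j<J$.

Take a cover by $2^{N(\eps)}$ certificates. Fix one certificate and one sequence $(S_0,\dots,S_J)$. We count the transcripts of the profiles in this certificate that produce this sequence.

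Consider a quiet round $j<J$. Its messages concern only outcomes in $S_j$, and these have gap at most $2n\delta_j$. By Proposition~\ref{prop:pin}, any two of our profiles satisfy
\[
\|\pi_{S_j}v-\pi_{S_j}v'\|\le2(\eps+2n\delta_j)\le8n\delta_j.
\]
Hence there are at most $(8n+1)^{nK}$ possibilities for the messages of this round.

At most $K$ other rounds remain. For each of them, Proposition~\ref{prop:elim}(b) leaves at most $2^{(t+2)nK}$ possibilities once the earlier messages are given. Summing over certificates and sequences, we obtain
\[
\log\Lambda\le N(\eps)+K\log(J+1)+nKJ\log(8n+1)+nK^2(t+2).
\]
Since $J\le t\le2\sqrt b$, Proposition~\ref{prop:code} gives the theorem.
\end{proof}

The theorem also covers exact efficiency for discrete values. If all values are multiples of $2^{-p}$, one takes $\eps=2^{-p-1}$.

\section{Polyhedral Domains}\label{sec:poly}

We now compute the leading constants. In this section the domain is fixed, and hidden constants may depend on it and on the prior. A domain is \emph{polyhedral} if each $V_i$ is a finite union of polytopes. For nonempty $S\subseteq A$ let
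\[
P_S=\{v\in V: g_v(s)=0\text{ for all }s\in S\},\qquad d(S)=\dim\pi_S(P_S),\qquad d^*=\max_{S:\,P_S\ne\emptyset}d(S).
\]

We use Hoffman's bound~\cite{Hof52}: the distance from a point to a fixed nonempty polyhedron is at most a constant times its largest violation of the defining inequalities. It yields constants $\kappa,\eta_0>0$ such that, for all $S$ and $v\in V$,
\begin{equation}\label{eq:hoffman}
\max_{s\in S}g_v(s)\le\eta\le\eta_0\quad\Longrightarrow\quad P_S\ne\emptyset\ \text{ and }\ \operatorname{dist}(v,P_S)\le\kappa\eta.
\end{equation}
Indeed, $V$ is a finite union of polytopes. On those that meet $P_S$, we apply Hoffman's bound. On the others, $\max_{s\in S}g_v(s)$ is bounded away from zero by compactness.

Let $t$ be large enough that $2n\delta_1\le\eta_0$. In a quiet round $j$ with survivor set $S$, Proposition~\ref{prop:elim}(a) and~\eqref{eq:hoffman} give, for $q^j=(q_1^j,\dots,q_n^j)$,
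\begin{equation}\label{eq:near}
\operatorname{dist}(v,P_S)\le2n\kappa\delta_j\qquad\text{and}\qquad\operatorname{dist}\bigl(q^j,\delta_j^{-1}\pi_S(P_S)\bigr)\le4n\kappa+1.
\end{equation}

\subsection{Worst-Case Loss}

\begin{theorem}\label{thm:dim}
For every polyhedral domain, as $\eps\to0$,
\[
d^*\log(1/\eps)-O(1)\le N(\eps)\le D(\eps)\le d^*\log(1/\eps)+O\bigl(\sqrt{\log(1/\eps)}\bigr).
\]
\end{theorem}
\begin{proof}
If $d(S)=d^*$, then $P_S$ contains $\Omega(\eps^{-d^*})$ profiles whose images under $\pi_S$ are pairwise more than $2\eps$ apart. By Proposition~\ref{prop:pin} with $\eta=0$, no two of them share a certificate.

For the upper bound, choose $b,t,J$ as in the proof of Theorem~\ref{thm:main} and fix a sequence of survivor sets. Given the earlier messages, $q^j$ lies in a cube of side $2^{t+2}$. In a quiet round, by~\eqref{eq:near}, it also lies within constant distance of one of constantly many affine spaces of dimension at most $d^*$. This leaves $O(2^{td^*})$ possibilities. Each of the fewer than $K$ other rounds has $2^{O(t)}$ possibilities. Summing over the sequences gives $\log\Lambda\le d^*tJ+O(t)\le d^*b+O(\sqrt b)$, and we apply Proposition~\ref{prop:code}.
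\end{proof}

\begin{corollary}\label{cor:gs}
Suppose $\ell$ items are to be partitioned among $n\ge2$ agents, who may have any normalized monotone gross-substitutes valuations with values in $[0,1]$. Then $D(\eps)=(\ell+o(1))\log(1/\eps)$. For assigning $n$ items one-to-one to $n$ agents with arbitrary item values in $[0,1]$, we have $D(\eps)=(n-1+o(1))\log(1/\eps)$.
\end{corollary}
\begin{proof}
Gross substitutes are characterized by an exchange property that is a finite conjunction of disjunctions of weak linear inequalities~\cite{FY03}, so the domain is polyhedral. At each profile there are prices $p\in\mathbb R^\ell$ at which every efficient allocation gives every agent a utility-maximizing bundle~\cite{KC82,GS99}. For $v\in P_S$, each agent's value differences on $S$ therefore equal the price differences of her bundles. Thus $\pi_S(P_S)$ lies in a linear image of $\mathbb R^\ell$, and $d^*\le\ell$. Conversely, if all agents have the same additive valuation $p\in[0,1/\ell]^\ell$, then all partitions are optimal and $\pi_Av$ determines $p$. Hence $d^*=\ell$.

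For assignments, linear programming duality supplies the prices. The same argument applies with $p$ taken modulo adding a constant to all coordinates, and it gives $d^*=n-1$.
\end{proof}

\subsection{Expected Loss}

For the rest of this section, each $V_i$ is a single polytope. The profile is drawn from a prior whose density, with respect to the uniform measure on $V$, lies between two positive constants. Correlation is allowed, and protocols are assumed to be measurable. The \emph{expected loss} of a protocol is the expected gap of its output.

We call $S$ a \emph{tie} if it is the set of all optimal outcomes at some profile. If $P_S\neq\emptyset$ and an outcome $a$ is optimal at a relative interior point of $P_S$, then $a$ is optimal throughout $P_S$. This is because $W_v(a_S)-W_v(a)$ is linear and nonnegative there. In particular, a tie $S$ is exactly the set of optimal outcomes on the relative interior of $P_S$.

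For a tie $S$, let $Z_S$ be the linear space parallel to the affine hull of $\pi_S(P_S)$. Its vectors have one block $z_i$ per agent. For $T\subseteq[n]$ define
\[
c(S)=\dim V-\dim P_S,\qquad d_T(S)=\dim\{z\in Z_S: z_i=0\text{ for }i\notin T\},\qquad \rho(S)=\max_{T\ne\emptyset}\frac{d_T(S)}{|T|}.
\]
Note that $d_{[n]}(S)=d(S)$. We assume that some tie has $d(S)>0$. Minimizing over such ties, let
\[
\gtot=\min_S\frac{c(S)+1}{d(S)},\qquad\gind=\min_S\frac{c(S)+1}{\rho(S)}.
\]

\begin{theorem}\label{thm:upper}
There is a protocol with at most $B$ bits in total and expected loss at most $2^{-\gtot B+O(\sqrt B)}$. There is a protocol with at most $L$ bits per agent and expected loss at most $2^{-\gind L+O(\sqrt L)}$.
\end{theorem}

\begin{proof}
We prove the second statement and indicate the change for the first at the end. We may assume that $L$ is large. Run the elimination procedure with $t=\lceil\sqrt L\rceil$.

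We first check that the survivor set $S$ of a quiet round $j$ is a tie. Let $a$ be optimal at a relative interior point of $P_S$, and hence on all of $P_S$. The gap is $2n$-Lipschitz in the profile, so~\eqref{eq:near} gives $g_v(a)\le4n^2\kappa\delta_j\le\delta_{j-1}$ for large $t$. Thus $a\in S_{j-1}=S$ by Proposition~\ref{prop:elim}(a), or trivially if $j=1$.

\subparagraph{Encoding One Round.}
Let $S=S_{j-1}$. If $S$ is not a tie, each agent uses $O(t)$ bits, as permitted by Proposition~\ref{prop:elim}(b). Otherwise, let $h(T)$ be the dimension of the projection of $Z_S$ to the blocks in $T$. For a speaking order $\sigma$, put
\[
x^\sigma_{\sigma(k)}=h(\{\sigma(1),\dots,\sigma(k)\})-h(\{\sigma(1),\dots,\sigma(k-1)\}).
\]
Let $\mathcal G$ be the set of integer tuples that lie in the ranges of Proposition~\ref{prop:elim}(b) and satisfy the second inequality of~\eqref{eq:near}. This set is publicly known.

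Suppose two tuples in $\mathcal G$ agree for the first $k-1$ speakers. Their difference is within $O(1)$ of a vector in $Z_S$ whose blocks for these speakers have norm $O(1)$. Since $Z_S$ is fixed, the difference is also within $O(1)$ of a vector in $Z_S$ whose blocks for these speakers vanish. The $\sigma(k)$-blocks of the latter vectors form a space of dimension $x^\sigma_{\sigma(k)}$. Therefore, given the preceding messages, at most $O(2^{tx^\sigma_i})$ messages of agent $i$ can be extended to a tuple in $\mathcal G$.

Each agent first sends one bit saying whether the messages of the round so far, including hers, can be extended in this way. If so, she specifies her message with $tx_i^\sigma+O(1)$ bits. If not, she uses $O(t)$ bits. In a quiet round, the first case always applies.

\subparagraph{Balancing the Agents.}
The function $h$ is monotone and submodular with $h(\emptyset)=0$. We use two results of Edmonds~\cite{Edm70} on the polymatroid $\mathcal P=\{x\ge0: \sum_{i\in T}x_i\le h(T)\text{ for all }T\}$. First, its points with coordinate sum $h([n])$ are exactly the convex combinations of the $x^\sigma$. Second, for $\rho\ge0$,
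\[
\max\Bigl\{\sum_ix_i: x\in\mathcal P,\ x_i\le\rho\text{ for all }i\Bigr\}=\min_{T\subseteq[n]}\bigl(h([n]\setminus T)+\rho|T|\bigr).
\]
Since $h([n])-h([n]\setminus T)=d_T(S)$, the right-hand side equals $h([n])$ for $\rho=\rho(S)$. So some convex combination of the $x^\sigma$ has all coordinates at most $\rho(S)$. The data are rational, so we can take it to be the average over a finite list of orders.

We cycle through this list as long as the survivor set equals $S$. The survivor set changes fewer than $K$ times. Hence in the first $J$ rounds each agent sends at most
\begin{equation}\label{eq:cost}
t\sum_{j\le J\text{ quiet}}\rho(S_j)+O(J+t)
\end{equation}
bits. A single round costs each agent at most $Ct$ bits, for some constant $C$. We stop after $\lceil\gind L/t\rceil=O(t)$ rounds, or earlier if a round leaves some agent with fewer than $Ct$ bits. Thus no budget is exceeded.

\subparagraph{Bounding the Loss.}
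If we do not stop early, the loss is at most $2n\cdot2^{-\gind L}$. Now fix a sequence $(S_0,\dots,S_J)$ with which we can stop early. By~\eqref{eq:cost} and the definition of $\gind$,
\begin{equation}\label{eq:spent}
t\sum_{j\le J\text{ quiet}}(c(S_j)+1)\ge\gind L-O(t).
\end{equation}
Let $m=\dim V$. We cover the profiles that produce this sequence by nested grid cubes of sides $\delta_0,\dots,\delta_J$. Inside a cube of side $\delta_{j-1}$, these profiles meet $O(2^{tm})$ cubes of side $\delta_j$. If round $j$ is quiet, the first inequality of~\eqref{eq:near} improves this to $O(2^{t(m-c(S_j))})$. A cube of side $\delta_J$ has probability $O(\delta_J^m)$. As $J=O(t)$, the sequence has probability at most
\[
2^{-t\sum_{j\le J\text{ quiet}}c(S_j)+O(t)}.
\]
Its loss is at most $2n\cdot2^{-tJ}$. By~\eqref{eq:spent}, it contributes at most $2^{-\gind L+O(t)}$ to the expectation. There are only polynomially many sequences in $t$, which proves the second statement.

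For a total budget, take $t=\lceil\sqrt B\rceil$ and any speaking order. A quiet round costs $t\,d(S)+O(1)$ bits in total, because $\sum_ix_i^\sigma=d(S)$. The same argument applies with $B,d,\gtot$ in place of $L,\rho,\gind$.
\end{proof}

\subsection{Impossibility}

Both exponents are optimal. This follows from a lower bound for each tie and each group of agents.

\begin{theorem}\label{thm:lower}
Let $S$ be a tie and let $T\subseteq[n]$ satisfy $d_T(S)>0$. If the agents in $T$ together always send at most $B$ bits, then the expected loss is $\Omega(2^{-B(c(S)+1)/d_T(S)})$, even for randomized protocols. In particular, the loss is $\Omega(2^{-\gtot B})$ with $B$ bits in total and $\Omega(2^{-\gind L})$ with $L$ bits per agent.
\end{theorem}

The idea is to examine a thin strip of profiles around $P_S$. A leaf of the protocol can cover a large part of this strip only if it also contains many profiles on which its outcome is noticeably wrong.

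\begin{proof}
By fixing the random bits, we may assume that the protocol is deterministic. We drop $S$ from the notation $\pi_S$, $c(S)$, and $d_T(S)$.

\subparagraph{Local Coordinates.}
Take $v^\circ$ in the relative interior of $P_S$. Let $E_i$ be the linear space parallel to the smallest face of $V_i$ containing $v_i^\circ$. The product of these faces contains $P_S$, and outcomes outside $S$ are strictly suboptimal at $v^\circ$. Hence the linear space parallel to $P_S$ is $\{u\in\prod_iE_i:\sum_i\pi u_i=0\}$. Put $Y_i=\pi(E_i)$, $k_i=\dim Y_i$, and $Y_T=\sum_{i\in T}Y_i$. With $e=\dim V-\sum_i\dim E_i$, we obtain
\begin{equation}\label{eq:dims}
c=e+\dim Y_{[n]},\qquad d_T=\sum_{i\in T}k_i-\dim Y_T.
\end{equation}

Identify $Y_i$, via $\pi$, with a complement of $E_i\cap\ker\pi$ in $E_i$. We can then write $v_i=v_i^\circ+w_i+y_i+z_i$. Here $w_i\in E_i\cap\ker\pi$ and $y_i\in Y_i$, while $z_i$ lies in a fixed complement of $E_i$ in the linear space parallel to $V_i$. Near $v_i^\circ$, membership in $V_i$ only requires that $z_i$ lie in a certain full-dimensional cone of this complement. Choose a constant $r>0$ so small that, whenever all components have norm at most $r$ and the $z_i$ lie in their cones, the profile is in $V$ and all outcomes outside $S$ have gap at least $r$. Volumes below refer to these coordinates, and a zero-dimensional space has volume one.

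Fix a constant $r'>0$ that is small compared with $r$, and let $0<\delta\le r'$. Let $\mathcal W$ be the set of all $\omega=(w,z,(y_i)_{i\notin T})$ such that the $z_i$ lie in their cones and
\[
\|w\|\le r,\qquad\|z\|\le\delta,\qquad\|y_i\|\le r'\ \ (i\notin T),\qquad\operatorname{dist}\Bigl(\sum_{i\notin T}y_i,\,Y_T\Bigr)\le\delta.
\]
Summation maps $\prod_{i\notin T}Y_i$ onto $Y_{[n]}/Y_T$. By~\eqref{eq:dims}, we get $\vol(\mathcal W)=\Omega(\delta^{c-\dim Y_T})$.

Fix $\omega\in\mathcal W$. All constants below are independent of $\omega$ and $\delta$. The remaining variables $(y_i)_{i\in T}$ range over $U=\prod_{i\in T}\{y_i:\|y_i\|\le r\}$. Define the strip
\[
\Gamma=\Bigl\{(y_i)_{i\in T}\in U:\Bigl\|\sum_{i\in[n]}y_i\Bigr\|\le2\delta\Bigr\}.
\]
Since $r'$ is small, there is a point of $U$ of norm at most $r/2$ at which the sum has norm at most $\delta$. It follows that $\vol(\Gamma)=\Omega(\delta^{\dim Y_T})$. On $\Gamma$, the welfares of any two outcomes in $S$ differ by at most $C\delta$, for some constant $C$.

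\subparagraph{A Single Leaf.}
The protocol partitions $U$ into at most $2^B$ product sets, one for each reachable leaf. Let $R=\prod_{i\in T}R_i$ be one of them, let $a$ be its outcome, and let $\lambda(R)$ be the integral of the gap of $a$ over $R$. We claim that
\begin{equation}\label{eq:corrupt}
\vol(R\cap\Gamma)\le O\bigl(\delta^{\sum_{i\in T}k_i}\bigr)+O\bigl(\lambda(R)/\delta\bigr).
\end{equation}
If $a\notin S$, this holds because the gap is at least $r\ge\delta$ on $R$. So let $a\in S$. For $i\in T$ and $s\in S$, put $\varphi_s(y_i)=y_i(s)-y_i(a)$ and
\[
p_{i,s}=\sup\bigl\{p:\vol\{y_i\in R_i:\varphi_s(y_i)\ge p\}\ge\delta^{k_i}\bigr\},
\]
where $\sup\emptyset=-\infty$. The part of $R_i$ with $\varphi_s>p_{i,s}$ has volume at most $\delta^{k_i}$. If $p_{i,s}$ is finite, the part with $\varphi_s\ge p_{i,s}$ has volume at least $\delta^{k_i}$.

Call $y_i\in R_i$ \emph{deep} if $\varphi_s(y_i)\le p_{i,s}-(C+1)\delta$ for some $s\in S$. If $y_i$ is not deep, then either $\varphi_s(y_i)>p_{i,s}$ for some $s$, or each $\varphi_s(y_i)$ lies in a fixed interval of length $(C+1)\delta$. The functionals $\varphi_s$ together determine $y_i$. So the points of $R_i$ that are not deep have volume $O(\delta^{k_i})$. The points of $R$ without a deep coordinate thus account for the first term of~\eqref{eq:corrupt}.

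Now let $y\in R\cap\Gamma$ have a deep coordinate $y_i$, with witness $s$. Replace $y_i$ by any $y_i'\in R_i$ with $\varphi_s(y_i')\ge p_{i,s}$. The new point is still in $R$, and there the welfare of $s$ exceeds that of $a$ by at least $\delta$. On the fiber through $y$ along which only $y_i$ varies, the loss within $R$ therefore integrates to at least $\delta^{k_i+1}$. The same fiber meets $\Gamma$ in volume $O(\delta^{k_i})$. By Fubini's theorem, the points of $R\cap\Gamma$ with deep $i$-th coordinate have volume $O(\lambda(R)/\delta)$. Summing over $i\in T$ proves~\eqref{eq:corrupt}.

\subparagraph{All Leaves.}
We sum~\eqref{eq:corrupt} over the leaves and use~\eqref{eq:dims}:
\[
\Omega(\delta^{\dim Y_T})\le O\bigl(2^B\delta^{d_T+\dim Y_T}\bigr)+O\Bigl(\sum_R\lambda(R)/\delta\Bigr).
\]
Let $\delta$ be a sufficiently small constant times $2^{-B/d_T}$. Then $\sum_R\lambda(R)=\Omega(\delta^{\dim Y_T+1})$. Integrating over $\omega\in\mathcal W$ and using the lower bound on the density, the expected loss is $\Omega(\delta^{c+1})$. The last sentence of the theorem follows by taking $T=[n]$ for a total budget, and $B=|T|L$ for individual budgets.
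\end{proof}

We evaluate the exponents in three standard problems with values in $[0,1]$.
\begin{description}
\item[Single item.] A tie among $k\ge2$ bidders has $c=k-1$, $d=1$, and $\rho=1/k$. Thus $\gtot=2$ and $\gind=4$. For uniform values, simultaneous messages of $L$ bits each lose $\Theta(4^{-L})$~\cite{BNS07}. Interaction achieves this loss with $(1+o(1))L$ bits in total instead of $nL$.
\item[Assignment.] Every tie has $d\le n-1$ by the proof of Corollary~\ref{cor:gs}, and $d>0$ implies $c\ge1$ by~\eqref{eq:dims}. Two assignments that differ by an $n$-cycle attain both bounds. Thus $\gtot=2/(n-1)$.
\item[Unrestricted valuations.] If $V_i=[0,1]^A$, a tie of size $k$ has $c=k-1$ and $d_T=(|T|-1)(k-1)$ for $T\neq\emptyset$. Thus $\gtot=K/((n-1)(K-1))$ and $\gind=n\gtot$. Here the rate is set by the rarest tie, the one among all $K$ outcomes.
\end{description}

\section{Threshold Tests for a Single Item}\label{sec:single}

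The constants above depend on the number of agents and on the prior. For a single item, both dependencies can be removed. Let the values $X_1,\dots,X_n\ge0$ be independent, with finite means and known continuous distribution functions $F_i$, and let $X^*=\max_iX_i$. A \emph{threshold test} asks whether $X_i\ge x$. The \emph{load} of an algorithm is the largest number of tests it may apply to one agent. If it selects agent $\tau$, its \emph{ratio} is $\mathbb E[X_\tau]/\mathbb E[X^*]$.

\begin{theorem}\label{thm:single}
Let $n\ge2$ and $L\ge4$.
\begin{enumerate}
\item[(a)] There is an algorithm with load $L$ and ratio at least $1-\pi^2\,16^{4-L}$.
\item[(b)] There is a randomized algorithm with load $L$, at most $n$ tests in total, and ratio $1-O(16^{-L}+L^2/n)$, where the hidden constant is absolute.
\item[(c)] There are i.i.d.\ values for which every protocol with at most $L$ bits per agent has ratio at most $1-16^{-L}/66$.
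\end{enumerate}
\end{theorem}

From Hoefer and Schewior~\cite{HS23} we take the pattern of screening agents with a quantile threshold, running binary searches only on those who pass, and paying for these searches by ignoring a few agents. As in~\cite{HS23,Har23}, the analysis is by stochastic dominance, and we follow Harb~\cite{Har23} in measuring thresholds by $-\ln\Pr[X^*\le x]$.

\begin{proof}
Let $u=L-3$, $M=4^u$, and $F=\prod_iF_i$. Choose $0=x_0<x_1<\dots<x_M=\infty$ with $F(x_k)=\sin^2(\pi k/2M)$. We call the intervals $[x_k,x_{k+1})$ \emph{cells} and group them into $2^u$ \emph{blocks} of $2^u$ consecutive cells.

\subparagraph{The Algorithm.}
The first pass maintains a leader, whose block is known, and a waiting list of other agents in that block. Each agent is tested against the larger of $x_1$ and the lower end of the leader's block, and she is discarded if the test fails. Otherwise she is tested against the upper end of that block. If she is below it, she joins the waiting list. If not, she becomes the leader, we find her block with $u$ tests, and we empty the list. While there is no leader, agents are tested against $x_1$, and the first one to pass becomes the leader in the same way.

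If the pass ends without a leader, all values lie in the lowest cell, and we select anyone. If it ends with an empty list, we select the leader. Otherwise, a second pass over the list maintains a record holder whose cell is known. We find the cell of the first agent on the list with $u$ tests. Each later agent is tested against the upper end of the record cell. If she passes, we find her cell with $u$ tests, and she takes the record. Finally, we test the leader against the upper end of the record cell. We select her if she passes and the record holder otherwise.

The selected agent always lies in the same cell as $X^*$. Nobody undergoes both binary searches, so the load is at most $u+3=L$.

\subparagraph{The Ratio.}
We show that, for every $x\ge0$,
\begin{equation}\label{eq:tail}
\Pr[X_\tau<x\le X^*]\le\frac{16\pi^2}{M^2}\Pr[X^*\ge x].
\end{equation}
Integrating over $x$ then proves (a). Let $x\in[x_k,x_{k+1})$, and write $\alpha=F(x_k)$, $\xi=F(x)$, and $\beta=F(x_{k+1})$. We may assume $\xi<1$. The event on the left requires that all values are below $x_{k+1}$, that one is at least $x$, and that another is at least $x_k$.

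For $k=0$, its probability is at most $\beta\le\pi^2/(4M^2)$, while $1-\xi\ge1/2$. So let $k\ge1$. Conditioned on $X^*<x_{k+1}$, the values remain independent, and the expected number of them that are at least $x$ is
\[
\sum_i\Bigl(1-\frac{F_i(x)}{F_i(x_{k+1})}\Bigr)\le\ln\frac\beta\xi.
\]
The same holds with $x_k,\alpha$ in place of $x,\xi$. Concavity of the sine gives $\beta\le4\alpha$. A union bound over ordered pairs of agents now yields
\[
\frac{\Pr[X_\tau<x\le X^*]}{1-\xi}\le\frac{\beta\ln(\beta/\alpha)\ln(\beta/\xi)}{1-\xi}\le\frac{\beta(\beta-\alpha)}{\alpha^2}\cdot\frac{\beta-\xi}{1-\xi}\le\frac{16(\beta-\alpha)^2}{\beta(1-\alpha)}.
\]
With $\theta=\pi k/2M$ and $\theta'=\pi(k+1)/2M$, we have
\[
\beta-\alpha=\sin(\theta'-\theta)\sin(\theta'+\theta)\le\frac{\pi}{2M}\cdot2\sin\theta'\cos\theta=\frac\pi M\sqrt{\beta(1-\alpha)}.
\]
This proves~\eqref{eq:tail}.

\subparagraph{A Budget of $n$ Tests.}
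We may assume $8L^2<n$. Ignore a uniformly random set of $8L^2$ agents. In expectation, this costs at most an $8L^2/n$ fraction of $\mathbb E[X^*]$. Run the algorithm on the remaining agents, to whom all notation now refers, and select anyone if the tests run out.

Let $H$ be the number of values that are at least $x_1$. All other agents are tested once, so the budget suffices if $H\le8u$. We have $\mathbb E[H]\le-\ln F(x_1)\le2\ln M$. Independence gives $\mathbb E[2^H]\le e^{\mathbb E[H]}\le M^2$, and hence $\Pr[H\ge8u]\le M^{-2}$.

Now condition on $X^*\ge x$ and on the first agent whose value is at least $x$. The other values remain independent, and each is either unchanged in distribution or stochastically smaller. The conditional probability of $H>8u$ is thus at most $M^{-2}$. So~\eqref{eq:tail} holds with $16\pi^2+1$ in place of $16\pi^2$, which proves (b).

\subparagraph{The Lower Bound.}
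Let each value be uniform on $[1,2]$ with probability $1/n$ and uniform on $[0,1]$ otherwise. We may again assume that the protocol is deterministic. Exactly two values lie in $[1,2]$ with probability $\frac12(1-1/n)^{n-1}\ge1/(2e)$. Condition on these two agents and on all other values.

The protocol partitions $[1,2]^2$ into at most $4^L$ product sets. Their intersections with the diagonal define a partition of $[1,2]$ into sets $I_k$, and $I_k\times I_k$ lies in the $k$-th product set. Whoever is selected there, the loss on $I_k\times I_k$ is at least
\[
\iint_{I_k\times I_k}(y-x)^+\,dx\,dy\ge\vol\{(x,z,y)\in I_k^3:x<z<y\}=\frac{\vol(I_k)^3}{6}.
\]
By convexity, these terms sum to at least $16^{-L}/6$. Since $X^*\le2$, the relative loss is at least $16^{-L}/(24e)\ge16^{-L}/66$.
\end{proof}

Applying (b) with the load capped at $\lceil\log n\rceil$, together with (c), solves the load-minimization problem of~\cite{Har23}.

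\begin{corollary}
With $n$ threshold tests in total and load $L(n)$, a ratio of $1-o(1)$ can be guaranteed if and only if $L(n)\to\infty$. This holds both for i.i.d.\ values and for general independent values.
\end{corollary}

\section{Conclusion}

We have shown that, for a fixed quasi-linear problem with finitely many outcomes, finding an $\eps$-efficient outcome takes only $o(\log(1/\eps))$ more bits than verifying one. Lower bounds from prices therefore give the true leading constant of deterministic communication. On polytopes, the geometry of ties determines this constant and also the rate at which the expected loss decays.

Several questions remain. We do not know the true order of the second term in Theorem~\ref{thm:main}, or whether it can be bounded by $o(N(\eps))$ with no reference to the precision. In combinatorial auctions, $K$ is exponential in the number of items, and it would be useful to identify classes for which the overhead is polynomial. Finally, our protocols do not compute payments. Which of the exponents can be attained when truthful answers must form an ex post equilibrium?

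\end{document}
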